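# Irreducibly Multimode Subpoissonian Statistics of Quantised Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix generalisation of subpoissonian statistics for two-mode fields is known to go beyond all single mode projections. A stronger notion of irreducibility is developed here for any number of modes. Each state is assigned an index, the least number of modes that can be left in a nonclassical state by linear optics, measurement and postselection. It is shown that unlimited copies never lower the index, and that every positive integer occurs. For each inequality contained in the photon number fluctuation matrix, the largest index compatible with its violation is found exactly, in terms of the signature of a hermitian form. In particular there is subpoissonian two-mode light from which no nonclassical single mode can ever be extracted. The total photon number distributions possible at each level are characterised completely, and sharp bounds on the Mandel parameter are derived. The earlier examples of intrinsically two-mode statistics are all found to be reducible.

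## I. Introduction

A state of radiation is called classical if it is a mixture of coherent states [1]. One of the simplest ways of failing to be classical is to have a photon number variance below the mean [2]. For two modes, Arvind, Mukunda and Simon [3] replaced this scalar test by a matrix inequality covering all number conserving quadratic observables. They showed that the inequality can fail although every single mode projection passes the scalar test. The classification has since been refined [4] and extended to higher moments [5], and nonclassical states with classical marginals have been studied and produced [6].

These notions of an intrinsically two-mode effect concern one copy of the field, with one mode observed and its partner ignored. They need not survive a measurement on the partner [7,8]. There are also general limits on the concentration of nonclassicality by linear optics [9–11], but these bound an amount or a success probability. They do not decide whether there is subpoissonian light whose nonclassicality cannot be brought into one mode at all.

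This paper has three aims. The first is to define an index $\nu(\hat\rho)$, the least number of modes into which nonclassicality can be brought, and to show that it is the same for one copy and for many. The second is to construct subpoissonian states with every value of $\nu$, and to find how far below the Poisson level they can go. The third, which gives our main result, is to determine for each fluctuation inequality the largest index of a state violating it. If the inequality refers to $\hat a^\dagger X\hat a$, with mean value $c$, the answer is the larger of the numbers of positive and negative eigenvalues of $X\oplus(-c)$. To our knowledge none of these results was available even for two modes.

The material is organised as follows. Section II introduces the index and proves its stability. Section III constructs states at every level and treats the total photon number. Section IV analyses the whole fluctuation matrix and ends with examples. Section V contains concluding remarks.

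## II. Reducible and irreducible nonclassicality: a criterion based on heralding

We consider $M$ modes, with a column $\hat a$ of annihilation operators, total photon number $\hat N=\hat a^\dagger\hat a$, coherent states $|z\rangle$ for $z\in\mathbb C^M$, and displacement operators $D(\xi)$. A trace class operator $\hat\sigma$ is *classical* if

$$\hat\sigma=\int d\mu(z)\,|z\rangle\langle z| \tag{2.1}$$

for a finite positive measure $\mu$. The continuous function

$$\chi_\sigma(\xi)={\rm Tr}\big(\hat\sigma\,e^{\hat a^\dagger\xi}e^{-\xi^\dagger\hat a}\big)=e^{|\xi|^2/2}\,{\rm Tr}\big(\hat\sigma D(\xi)\big) \tag{2.2}$$

is then the Fourier transform of $\mu$. Hence the measure in (2.1) is unique, even among complex measures. By Bochner's theorem the classical operators form a convex cone that is closed in trace norm. We normalise states only when necessary.

A subspace $S\subset\mathbb C^M$ of dimension $r$ defines $r$ modes, in general linear combinations of the original ones. With $z=(x,y)$, $x\in S$, $y\in S^\perp$, we have $|z\rangle=|x\rangle|y\rangle$. We call $\hat\rho$ *classical on $S$* if $\langle\psi|\hat\rho|\psi\rangle$ is classical for every vector $\psi$ of the modes in $S^\perp$. For a fixed division of the system, this is the absence of the conditional nonclassicality of Ref. [7].

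The property is equivalent to the existence of a representation

$$\hat\rho=\int_S d\mu(x)\,|x\rangle\langle x|\otimes\hat\tau(x),\qquad \mu\ge0, \tag{2.3}$$

with density operators $\hat\tau(x)$. Related representations appear in Refs. [7,8]; we include a proof for infinite dimensional spaces.

Sufficiency of (2.3) is immediate. For necessity, take an orthonormal basis $e_j$ for the modes in $S^\perp$. By polarisation, $\langle e_j|\hat\rho|e_k\rangle$ has the form (2.1) with a complex measure $\mu_{jk}$. By uniqueness, $\sum c_j^*c_k\mu_{jk}$ is a positive measure for every finite sequence $c_j$. All the $\mu_{jk}$ therefore have densities $\tau_{jk}(x)$ with respect to the probability measure $\mu=\sum_j\mu_{jj}$. Testing on the countably many sequences with rational real and imaginary parts shows that the matrix $\tau(x)$ is positive, with unit trace, for almost every $x$. This gives (2.3).

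Since coherent states factorise, (2.3) also shows that a state classical on $S$ is classical on every subspace of $S$.

We now require the property for all choices of modes:

$$\begin{aligned}\hat\rho\ \text{is $r$-classical}\ &\Longleftrightarrow\ \hat\rho\ \text{is classical on every $S$ with }\dim S\le r,\\ \nu(\hat\rho)\ &=\ \text{the least $r$ for which $\hat\rho$ is not $r$-classical}.\end{aligned} \tag{2.4}$$

Every state is $0$-classical. A nonclassical state has $1\le\nu\le M$, and for a classical state we set $\nu=\infty$.

By *linear optical processing* we mean the operations of Ref. [9]:

- adjoining modes in classical states;
- passive unitary transformations and displacements;
- arbitrary measurements on some modes, which are then discarded, with postselection allowed;
- mixing.

There may be any finite number of rounds, each depending on earlier outcomes.

The key step concerns products. Let $\hat\rho_1$ and $\hat\rho_2$ be $r$-classical, and let $S\subset\mathbb C^{M_1}\oplus\mathbb C^{M_2}$ have dimension at most $r$. The projections $S_1,S_2$ of $S$ on the two summands also have dimension at most $r$. Multiplying the two representations (2.3), we see that $\hat\rho_1\otimes\hat\rho_2$ is classical on $S_1\oplus S_2$. But $S\subset S_1\oplus S_2$, so the product is $r$-classical.

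The other operations are simpler. Passive transformations permute the subspaces $S$, and displacements preserve the form (2.3). An outcome with effect $\hat E$ on a set of modes $B$ replaces $\hat\tau(x)$ by the positive operator ${\rm Tr}_B(\hat\tau(x)\hat E)$, for every $S$ among the remaining modes. Mixtures are covered by convexity and closedness. So are continuous outcomes, whose conditional states are almost surely limits of states conditioned on sets of outcomes.

Finally, an $r$-classical state of at most $r$ modes is classical. We have thus established the following.

**Stability of the index.** *Linear optical processing never lowers $\nu$, and*

$$\nu(\hat\rho_1\otimes\hat\rho_2)=\min\{\nu(\hat\rho_1),\nu(\hat\rho_2)\}. \tag{2.5}$$

*Every state of fewer than $\nu(\hat\rho)$ modes obtained from any number of copies of $\hat\rho$ is classical. If $\hat\rho$ is nonclassical, a nonclassical state of $\nu(\hat\rho)$ modes can be heralded from one copy, with one interferometer and one projection.*

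The use of a rule like (2.5) to exclude concentration follows Ref. [11], where it is applied to other quantities.

There is a consequence for entanglement. The state (2.3) is separable. Hence no processing of copies of $\hat\rho$ can create entanglement across a cut having fewer than $\nu(\hat\rho)$ modes on one side. The familiar conversion of nonclassicality into entanglement by beam splitters [12] needs at least $\nu(\hat\rho)$ modes for each party.

We record one more fact for later use. Since $D(\xi)$ acts only on the mode $\mathbb C\xi$,

$$\hat\sigma\ \text{is 1-classical}\ \Longrightarrow\ |\chi_\sigma(\xi)|\le{\rm Tr}\,\hat\sigma\quad\text{for all }\xi. \tag{2.6}$$

## III. Levels of multimode classicality

### A. States at every level

Let $\hat\Pi_N$ project on the $N$-photon subspace. Its rank is $(M)_N/N!$, where $(x)_N=x(x+1)\cdots(x+N-1)$. For $1\le r\le M$ and $\lambda\ge0$ define

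$$\hat\rho_{r,\lambda}=\frac1{F(\lambda)}\sum_{N=0}^\infty\frac{\lambda^N}{(r)_N}\,\hat\Pi_N,\qquad F(\lambda)={}_1F_1(M;r;\lambda). \tag{3.1}$$

The coefficients are suggested by operator theory. They are those of the function spaces with kernel $(1-w^\dagger z)^{-r}$, where $r=1$ gives the Drury–Arveson space. The multiplication operators on these spaces are jointly subnormal exactly when $r\ge M$, although each one separately is subnormal [13]. We shall not need these facts.

Let $\dim S=r$. The uniform mixture of coherent states on the sphere $|x|^2=I$ in $S$ is

$$\hat\sigma_I=e^{-I}\sum_n\frac{I^n}{(r)_n}\,\hat\Pi^S_n, \tag{3.2}$$

because it has Poisson statistics and is invariant under $U(r)$, which acts irreducibly on each $n$-photon subspace. Using $(r)_{n+j}=(r)_j(r+j)_n$ we can write

$$F(\lambda)\hat\rho_{r,\lambda}=\sum_{j}\frac{\lambda^j}{(r)_j}\left[\sum_n\frac{\lambda^n}{(r+j)_n}\hat\Pi_n^S\right]\otimes\hat\Pi_j^{S^\perp}. \tag{3.3}$$

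For $j=0$ the bracket is $e^\lambda\hat\sigma_\lambda$. For $j\ge1$ Euler's beta integral shows that it equals

$$\frac1{B(r,j)}\int_0^1db\;b^{r-1}(1-b)^{j-1}e^{\lambda b}\,\hat\sigma_{\lambda b}. \tag{3.4}$$

Every bracket is classical, so $\hat\rho_{r,\lambda}$ is $r$-classical.

Now let $M>r$ and $\lambda>0$. Kummer's transformation, together with the positivity of the zeros $x_j$ of the Laguerre polynomial $L^{(r-1)}_{M-r}$ [14], gives

$$F(\lambda)=e^\lambda\prod_{j=1}^{M-r}\Big(1+\frac\lambda{x_j}\Big). \tag{3.5}$$

The total photon number has generating function $F(\lambda s)/F(\lambda)$. It is therefore a Poisson variable of mean $\lambda$ plus independent Bernoulli variables of means $b_j=\lambda/(\lambda+x_j)$. Its mean $m$ and Mandel parameter $Q=(\Delta N)^2/m-1$ are

$$m=\lambda+\sum_jb_j,\qquad Q=-\frac1m\sum_jb_j^2<0. \tag{3.6}$$

Heralding the vacuum in all but $r+1$ modes gives the state (3.1) with $M=r+1$, which is nonclassical by (3.6). We arrive at the following.

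**Strictness of the hierarchy.** *For $M>r$ and $\lambda>0$, the state $\hat\rho_{r,\lambda}$ has subpoissonian total photon number and index exactly $r+1$.*

Such a state can be made by sending a single mode with this number distribution through a uniformly random interferometer and forgetting the setting.

### B. The total photon number distribution

Let $\hat\rho$ be any $r$-classical state, with total number distribution $p(N)$. Its average over $U(M)$ is again $r$-classical, and equals $\sum_Nc_N\hat\Pi_N$ with $c_N=N!\,p(N)/(M)_N$.

Heralding the vacuum outside an $r$-dimensional $S$ gives the classical operator $\sum_Nc_N\hat\Pi_N^S$. Let $\mu$ be its measure. Taking the trace with $\hat\Pi^S_N$ we find

$$(r)_N\,c_N=\int d\mu(x)\,e^{-|x|^2}|x|^{2N}.$$

Thus $(r)_Nc_N$ is the $N$th moment of a positive measure $\omega$ on $[0,\infty)$. Conversely, if this is so, then $\sum_Nc_N\hat\Pi_N=\int d\omega(\lambda)F(\lambda)\hat\rho_{r,\lambda}$, which is $r$-classical. The conclusion is as follows.

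**Complete conditions.** *A distribution $p(N)$ is the total number distribution of some $r$-classical $M$-mode state if and only if*

$$N!\,p(N)\,\frac{(r)_N}{(M)_N}=\int_0^\infty d\omega(\lambda)\,\lambda^N\quad\text{for all $N$, with some }\omega\ge0. \tag{3.7}$$

*The $U(M)$ invariant $r$-classical states are exactly the mixtures of the $\hat\rho_{r,\lambda}$.*

For $r=M$ this is the known Stieltjes criterion for a classical distribution [15].

### C. Sharp bounds on the Mandel parameter

Fix $M>r$. By (3.6), $Q$ lies in $(-1,0)$ along the family (3.1), and tends to zero as $\lambda\to0$ and as $\lambda\to\infty$. It therefore has an interior minimum, which we call $Q_*(M,r)$.

The variance of a mixture is at least the average of the variances. By (3.7), every $r$-classical state of finite variance then obeys $(\Delta N)^2\ge(1+Q_*)\langle\hat N\rangle$.

For $M=r+1$ the only Laguerre zero is $x_1=r$, and

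$$Q=-\frac{\lambda}{(\lambda+r)(\lambda+r+1)}. \tag{3.8}$$

The minimum occurs at $\lambda=\sqrt{r(r+1)}$.

For general $M$ we use Kummer's equation $\lambda F''+(r-\lambda)F'=MF$. Since $\lambda F'/F=m$ and $\lambda^2F''/F=m^2+Qm$, it reads

$$\lambda=\frac{m(m+r+Q)}{m+M}. \tag{3.9}$$

Also $\lambda\,dm/d\lambda=(\Delta N)^2$, so that $d\ln\lambda/d\ln m=1/(1+Q)$. For $0<s<M$ put

$$G_s(m)=1+\frac m{m+s}-\frac m{m+M}\ \le\ G_s(\sqrt{sM})=\frac2{1+\sqrt{s/M}}. \tag{3.10}$$

At the minimum of $Q$, logarithmic differentiation of (3.9) gives $1/(1+Q_*)=G_{r+Q_*}(m)$. By (3.10) we first get $Q_*>-\frac12$. Inserting this in (3.10) once more gives

$$1+Q_*>\tfrac12\Big(1+\sqrt{(r-\tfrac12)/M}\Big).$$

For the opposite direction, note from (3.9) that $\ln\lambda$ differs from $\ln[m(m+r)/(m+M)]$ by a term in $[-1/m,0]$. The derivative of the latter function with respect to $\ln m$ is $G_r(m)$, and $|dG_r/d\ln m|\le\frac14$. Integrating from $m_0=\sqrt{rM}$ to $m_0e^h$ we obtain

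$$\frac h{1+Q_*}\ \ge\ h\,G_r(m_0)-\frac{h^2}8-\frac1{m_0}.$$

Choose $h=m_0^{-1/2}$. Since $G_r(m_0)$ and $1/(1+Q_*)$ both exceed one, it follows that $1+Q_*\le1/G_r(m_0)+\frac98m_0^{-1/2}$. We collect the results.

**Sharp thresholds.** *An $M$-mode state whose total photon number has $Q<Q_*(M,r)$ has $\nu\le r$. The value $Q_*(M,r)$ is attained by a state with $\nu=r+1$. Moreover*

$$Q_*(r+1,r)=-\big(\sqrt{r+1}-\sqrt r\,\big)^2, \tag{3.11}$$

$$-\frac12\Bigg(1-\sqrt{\frac{r-\frac12}M}\Bigg)\ <\ Q_*(M,r)\ \le\ -\frac12\Bigg(1-\sqrt{\frac rM}\Bigg)+\frac{9}{8(rM)^{1/4}}. \tag{3.12}$$

Thus irreducibly two-mode light can reach $Q=-(3-2\sqrt2)$ and no lower. If $Q\le-\frac12$, a nonclassical single mode can be heralded however many modes are present. No number greater than $-\frac12$ has this property.

## IV. The fluctuation matrix and the number of modes behind its violation

For a hermitian $M\times M$ matrix $X$ let $\hat N_X=\hat a^\dagger X\hat a$, and define

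$$A(X)=\langle:\hat N_X^2:\rangle-\langle\hat N_X\rangle^2=(\Delta N_X)^2-\langle\hat N_{X^2}\rangle. \tag{4.1}$$

Classical states have $A(X)\ge0$ for all $X$. For two modes and $X=\xi_\mu\sigma_\mu$, with $\sigma_\mu$ the unit and Pauli matrices, $A(X)=\xi_\mu A_{\mu\nu}\xi_\nu$. The condition is then the matrix inequality of Ref. [3].

For a polynomial $w(z^*,z)$ we write $\langle:w:\rangle$ for the expectation value of its normally ordered operator. With $c$ real,

$$g(z)=z^\dagger Xz-c,\qquad\langle:g^2:\rangle=A(X)+\big(\langle\hat N_X\rangle-c\big)^2. \tag{4.2}$$

Let $X\oplus(-c)$ have $k_+$ positive and $k_-$ negative eigenvalues. Then

$$g=|u|^2-|v|^2, \tag{4.3}$$

where $u$ and $v$ are columns of $k_+$ and $k_-$ complex affine functions of $z$.

If $k_+$ or $k_-$ vanishes, $g^2$ is a sum of squared moduli of polynomials in $z$, and $\langle:g^2:\rangle\ge0$ in all states. We leave this case aside. Changing the sign of $g$ if necessary, we assume $k=k_+\ge k_-\ge1$. Note that $k\le M$.

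### A. An upper bound on the index

We shall prove somewhat more than is needed. Let $h(I,J)$ be a homogeneous polynomial of degree $d$, nonnegative for $I,J\ge0$. Let $\hat\rho$ be $k$-classical, with $\langle\hat N^d\rangle$ finite. We claim that

$$\langle:h(|u|^2,|v|^2):\rangle\ge0. \tag{4.4}$$

The first step is to pass to a state with a regular weight function. Take $0<t<1$, put $s=\sqrt{1-t^2}$, and let $f$ be a polynomial in $z$. Beam splitters with vacuum ancillas send $|z\rangle$ to $|tz\rangle|sz\rangle$. Project the reflected modes on the vector $\psi$, of bounded photon number, for which

$$\langle\psi|sz\rangle\propto e^{-s^2|z|^2/2}f(tz).$$

This applies the operator $f(\hat a)t^{\hat N}$. Writing $\hat\rho_t=t^{\hat N}\hat\rho\,t^{\hat N}$, we conclude from Section II that $f(\hat a)\hat\rho_tf(\hat a)^\dagger$ is $k$-classical.

The state $\hat\rho_t$ has finite moments of all orders. Each derivative of $\chi_{\rho_t}$ is, up to sign, the function (2.2) of an operator $\hat a^\alpha\hat\rho_t\hat a^{\dagger\beta}$, with multi-indices $\alpha,\beta$. By polarisation this operator is a combination of four operators $f(\hat a)\hat\rho_tf(\hat a)^\dagger$. By (2.6), all derivatives of $\chi_{\rho_t}$ are therefore bounded.

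Let $\Gamma_\delta(w)=(\pi\delta)^{-n}e^{-|w|^2/\delta}$ denote the normalised Gaussian on $\mathbb C^n$, and define

$$\hat\rho_{t,\delta}=\int d^{2M}w\;\Gamma_\delta(w)\,D(w)\hat\rho_tD(w)^\dagger. \tag{4.5}$$

Its characteristic function $\chi_{\rho_t}(\xi)e^{-\delta|\xi|^2}$ is a Schwartz function. Hence $\hat\rho_{t,\delta}=\int d^{2M}z\,\phi(z)|z\rangle\langle z|$ with a real Schwartz function $\phi$.

Since $f(\hat a)D(w)=D(w)f(\hat a+w)$, the operator $f(\hat a)\hat\rho_{t,\delta}f(\hat a)^\dagger$ is a mixture of $k$-classical operators. Its weight function is $\phi|f|^2$, whose marginal on any $k$ modes must then be nonnegative. An affine map $\ell:\mathbb C^M\to\mathbb C^k$ depends on at most $k$ modes. So for every such $\ell$, every polynomial $f$ and every $\epsilon>0$,

$$\int d^{2M}z\;\phi(z)\,|f(z)|^2\,\Gamma_\epsilon(\ell(z))\ge0. \tag{4.6}$$

The second step builds $h$ out of the integrands in (4.6). The geometric reason this is possible is that each surface $|u|^2=s|v|^2$ is swept out by the affine subspaces $u=\sqrt s\,Vv$, where $V$ runs over the $k\times k_-$ isometries.

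Let $dV$ be the invariant probability measure on these isometries. For $v\ne0$, the point $w=\sqrt s\,Vv$ is uniformly distributed on the sphere $|w|^2=s|v|^2$ in $\mathbb C^k$. Polar coordinates therefore give the identity

$$\begin{aligned}&\frac{\pi^k}{(k-1)!}\int_0^\infty ds\;s^{k-1}h(s,1)\int dV\;|v|^{2(k+d)}\,\Gamma_\epsilon(u-\sqrt s\,Vv)\\&\qquad=\int d^{2k}w\;h(|w|^2,|v|^2)\,\Gamma_\epsilon(u-w)\ \equiv\ h_\epsilon(z).\end{aligned} \tag{4.7}$$

It holds for all $z$ outside the null set $v=0$. The right hand side is a polynomial in $z,z^*,\epsilon$, and $h_0=h(|u|^2,|v|^2)$. On the left, $|v|^{2(k+d)}$ is a finite sum of terms $|f|^2$.

Multiply (4.7) by $\phi$ and integrate over $z$. The order of integration may be changed, since the integrand in (4.7) is nonnegative and $|\phi|h_\epsilon$ is integrable. Then (4.6) gives $\int\phi\,h_\epsilon\ge0$. Letting $\epsilon\to0$ proves (4.4) for $\hat\rho_{t,\delta}$.

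It remains to remove the regularisation. The expectation value is a polynomial in $\delta$. At $\delta=0$ it is a linear combination, with fixed coefficients, of terms

$$t^{|\alpha|+|\beta|}\,{\rm Tr}\big(t^{2\hat N}\hat a^\alpha\hat\rho\,\hat a^{\dagger\beta}\big),\qquad|\alpha|,|\beta|\le d.$$

The operators $\hat a^\alpha\hat\rho\,\hat a^{\dagger\beta}$ are of trace class because $\langle\hat N^d\rangle$ is finite. We may thus let $t\to1$, and (4.4) follows.

With $h=(I-J)^2$ we see that $\langle:g^2:\rangle<0$ forces $\nu\le k$.

### B. States that attain the bound

For the converse, let $g$ be any real polynomial and let $0\le r<M$. By a *plane* we mean a complex affine subspace of $\mathbb C^M$ of codimension $r$. Suppose that

$$g\ \text{is negative somewhere, and positive somewhere on every plane.} \tag{4.8}$$

Conditions of this kind are familiar from the theory of linear convexity [16]. We shall construct an $r$-classical state with $\langle:g^2:\rangle<0$.

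As in Ref. [17], we subtract a small lump from a positive weight function. Here the lump must be compensated on every plane. We do this by placing a large weight near the surface $g=0$, where it contributes little to $\langle:g^2:\rangle$.

Choose a closed ball $K$ on which $g<0$. The planes meeting $K$ form a compact set, and containing a point with $g>0$ is an open condition. So there is an open ball $B\supset K$ in which each of these planes has such a point. Put $B_\delta=\{z\in B:|g(z)|<\delta\}$.

We need the following estimate. For each $\epsilon>0$ there is a constant $C$ such that

$$\int_{E\cap K}|f|^2\ \le\ \epsilon\int_{E\cap B}|f|^2+\frac C\delta\int_{E\cap B_\delta}|f|^2 \tag{4.9}$$

for all planes $E$, all entire functions $f$ on $E$, and all $0<\delta\le1$. The integrals are with respect to Lebesgue measure on $E$. The essential point is that $C$ does not depend on $\delta$.

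Suppose there is no such $C$. Then there are $E_n,f_n,\delta_n$ with

$$\int_{E_n\cap K}|f_n|^2=1,\qquad\int_{E_n\cap B}|f_n|^2\le\frac1\epsilon,\qquad\frac1{\delta_n}\int_{E_n\cap B_{\delta_n}}|f_n|^2\le\frac1n. \tag{4.10}$$

Parametrise $E_n$ by a complex affine isometry $\iota_n$ from $\mathbb C^{M-r}$, with $\iota_n(0)\in K$. Along a subsequence $\iota_n\to\iota$, and the range of $\iota$ is a plane meeting $K$. Hence $g\circ\iota$ takes both signs in the open ball $\Omega=\iota^{-1}(B)$.

By the second condition in (4.10), the mean value inequality and Montel's theorem, a further subsequence of $f_n\circ\iota_n$ converges locally uniformly on $\Omega$ to a holomorphic function $f$. The sets $\iota_n^{-1}(K)$ eventually lie in one compact subset of $\Omega$. The first condition then shows that $f$ is not identically zero.

Choose $w_0,w_1\in\Omega$ with $g(\iota w_0)<0<g(\iota w_1)$ and $f(w_0)\ne0$. On the complex line through these points, $f$ has only countably many zeros. After moving $w_1$ slightly within that line, the segment from $w_0$ to $w_1$ contains none of them.

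Surround the segment by a thin closed cylinder in $\Omega$, made of its parallel translates, with cross section of measure $a>0$. There are constants $b>0$ and $0<\eta\le1$ such that, for large $n$,

- $\iota_n$ maps the cylinder into $B$;
- $|f_n\circ\iota_n|\ge b$ throughout the cylinder;
- $g\circ\iota_n\le-\eta$ on one end face and $g\circ\iota_n\ge\eta$ on the other.

Let $\Lambda$ bound the gradient of $g$ on $B$. Each translate of the segment then spends a length at least $2\eta\delta_n/\Lambda$ in the region $|g\circ\iota_n|<\delta_n$. The last quantity in (4.10) is therefore at least $2\eta ab^2/\Lambda$ for all large $n$. This contradiction proves (4.9).

Now define, using indicator functions,

$$W=\epsilon\,\mathbf 1_B+\frac C\delta\,\mathbf 1_{B_\delta}-\mathbf 1_K,\qquad\hat\rho=\int d^{2M}z\;e^{|z|^2}W(z)\,|z\rangle\langle z|. \tag{4.11}$$

Let $\dim S=r$. For a vector $\psi$ of the modes in $S^\perp$ we have $\langle\psi|y\rangle=e^{-|y|^2/2}f(y)$ with $f$ entire. Thus

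$$\langle\psi|\hat\rho|\psi\rangle=\int_Sd^{2r}x\;e^{|x|^2}\left[\int_{S^\perp}d^{2(M-r)}y\;W(x,y)\,|f(y)|^2\right]|x\rangle\langle x|. \tag{4.12}$$

The bracket is an integral over a plane, and is nonnegative by (4.9).

In the same way, the expectation value of $\hat\rho$ in any vector of all $M$ modes is $\int W|f|^2$ with $f$ entire on $\mathbb C^M$. This is nonnegative on integrating over parallel planes. So $\hat\rho$ is a positive trace class operator, and it is $r$-classical. Further,

$$\int e^{|z|^2}W g^2\ \le\ \epsilon\int_Be^{|z|^2}g^2+C\delta\int_Be^{|z|^2}-\int_Ke^{|z|^2}g^2. \tag{4.13}$$

Choosing first $\epsilon$ and then $\delta$ small makes this negative. After normalisation we have the required state, and all its moments are finite.

We return to the quadratic $g$ of (4.2), and verify (4.8) for $r=k-1$. Write $g(z)=Z^\dagger HZ$, where $Z=(1,z)$ and $H$ has signature $(k,k_-)$.

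The vectors $(1,z)$ with $z$ in a plane $E$ span a subspace of codimension $k-1$ in $\mathbb C^{M+1}$. This subspace must contain a vector on which $H$ is positive. Positivity is an open condition, so the vector can be chosen with nonzero first component, and then rescaled to the form $(1,z)$ with $z\in E$. The same argument applied to all of $\mathbb C^{M+1}$, with $k_-\ge1$, gives a point where $g<0$.

Lastly we adjust the mean. Let $\gamma=\langle:g:\rangle$ in the normalised state just found. Since $g$ takes both signs, for all large $L$ there is a point $z_L$ with $g(z_L)=-\gamma/L$. Adding $L|z_L\rangle\langle z_L|$ to the state makes $\langle:g:\rangle$ vanish and raises $\langle:g^2:\rangle$ by only $\gamma^2/L$. For large $L$ the normalised result is $(k-1)$-classical, with $\langle\hat N_X\rangle=c$ and $A(X)<0$.

Together with part A, this proves our main result.

**The signature rule.** *Let $X\oplus(-c)$ have $k_+\ge1$ positive and $k_-\ge1$ negative eigenvalues. Every state with finite $\langle\hat N^2\rangle$ and $\langle:(\hat N_X-c)^2:\rangle<0$ has $\nu\le\max(k_+,k_-)$. Among states with finite $\langle\hat N^2\rangle$,*

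$$\max\big\{\nu(\hat\rho)\,:\ \langle\hat N_X\rangle=c,\ A(X)<0\big\}=\max(k_+,k_-). \tag{4.14}$$

### C. Consequences and examples

For two modes put $n_\mu=\langle\hat a^\dagger\sigma_\mu\hat a\rangle$, so that $c=\xi_\mu n_\mu$. The eigenvalues of $X$ are $\xi_0\pm|\vec\xi|$. The rule (4.14) sorts the violations $\xi_\mu A_{\mu\nu}\xi_\nu<0$ as follows.

| Direction $\xi$ | Largest index of a violating state |
|---|---|
| $\xi_0^2=\vec\xi^{\,2}$ | 1 |
| $\xi_0^2<\vec\xi^{\,2}$ and $\xi_\mu n_\mu=0$ | 1 |
| $\xi_0^2<\vec\xi^{\,2}$ and $\xi_\mu n_\mu\ne0$ | 2 |
| $\xi_0^2>\vec\xi^{\,2}$ | 2 |

The first row consists of the single mode projections of Ref. [3]. The second is a further family of violations that can always be traced to one mode. The last two rows are irreducible in the sense of Section II, for suitable states.

For any $M\ge2$, a violation with $c=0$ has $\max(k_+,k_-)\le M-1$. A state with $\nu=M$ therefore has $A\ge0$ on the hyperplane $\langle\hat N_X\rangle=0$. Its fluctuation matrix can have at most one negative eigenvalue.

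We close this Section with four examples.

**(a) An irreducibly two-mode state.** For $M=2$ and $r=\lambda=1$, eq. (3.1) becomes

$$\hat\rho=\frac1{2e}\sum_{n_1,n_2=0}^\infty\frac{|n_1,n_2\rangle\langle n_1,n_2|}{(n_1+n_2)!}. \tag{4.15}$$

Here $\langle\hat N\rangle=\frac32$ and $\langle:\hat N^2:\rangle=2$. Invariance under $U(2)$ and the identity $\sum_{j=1}^3(z^\dagger\sigma_jz)^2=|z|^4$ give

$$(A_{\mu\nu})={\rm diag}\big(-\tfrac14,\ \tfrac23,\ \tfrac23,\ \tfrac23\big). \tag{4.16}$$

The state is subpoissonian, yet every single mode obtained from any number of copies is classical. No two-mode entanglement can be made from it either.

The definition in Ref. [3] also asks that the total number be superpoissonian. To meet it, attenuate the second mode with transmittance $\frac15$. The new state is still 1-classical, and has

$$A_{00}=-\tfrac14\big(\tfrac35\big)^2+\tfrac23\big(\tfrac25\big)^2=\tfrac1{60}>0,$$

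while $A(X)=-\frac14$ for $X={\rm diag}(1,5)$.

**(b) Lee's inequality.** The condition $\langle:(\hat n_1-\hat n_2)^2:\rangle\ge0$ of Ref. [18] has $k_+=k_-=1$. Its violation always implies $\nu=1$. By (4.4), with $u=z_1$ and $v=z_2$, the same holds at higher orders for every classical inequality that is linear and homogeneous in the factorial moments of $\hat n_1$ and $\hat n_2$.

In Ref. [3] Lee's condition was sharpened to $A_{33}\ge0$. For $n_3\ne0$ this belongs to the third row of the table. The sharpened condition thus detects irreducibly two-mode states, which the original one never does.

**(c) Two multimode beams.** Let each of two beams contain $m$ modes. Subpoissonian noise in their number difference forces $\nu\le m$ if the mean intensities are equal, and $\nu\le m+1$ otherwise. Subpoissonian noise in their sum forces only $\nu\le2m$. All three bounds are attained.

**(d) Pure, Gaussian and finite photon number states.** Suppose that a state of one of these kinds is 1-classical.

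- If it is pure, it is an extreme point of the set of states. By (2.3) each mode is then in a coherent state.
- If it is Gaussian, (2.6) makes its normally ordered covariance matrix nonnegative, so it is classical.
- If its photon number is bounded, $\chi_\rho$ is a polynomial. By (2.6) it is constant, so the state is the vacuum.

Every nonclassical state of these kinds thus has $\nu=1$. This covers the pair coherent, squeezed vacuum and squeezed thermal states of Ref. [3]. The phase randomised two-mode squeezed vacuum of Ref. [6] also has $\nu=1$, since it heralds Fock states [7].

## V. Concluding remarks

We have classified nonclassical states by the least number of modes able to carry their nonclassicality. Unlike the levels defined through phase averaging in Ref. [3], these levels are unchanged by mixing the modes, and they are also unchanged by taking copies. Every level can be seen in second order photon statistics. The rule (4.14) states exactly how high a level each fluctuation inequality reaches, and Section III gives the complete conditions and sharp thresholds for the total photon number.

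Two qualifications should be kept in mind. First, a bound $\nu\le r$ guarantees a nonclassical $r$-mode output, but we do not claim that this output is itself subpoissonian, and the heralding measurement is unrestricted.

Second, the index is not continuous, since truncating the photon number of a nonclassical state gives $\nu=1$. What is stable is the approximate statement. Suppose a source is within $\epsilon$, in trace norm, of an $r$-classical state, and a protocol using $n$ copies succeeds with probability $p$. The unnormalised outputs for the two sources differ by at most $n\epsilon$. An $r$-mode output is therefore within $2n\epsilon/p$ of a classical state.

We have found which of the inequalities $A(X)\ge0$ hold at each level, but not the full set of fluctuation matrices that occur there. For higher moments, (4.4) and (4.8) give sufficient conditions in the two directions. It would be of interest to know whether they can be completed to a rule as simple as (4.14).

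## References

1. E. C. G. Sudarshan, Phys. Rev. Lett. **10**, 277 (1963); R. J. Glauber, Phys. Rev. **131**, 2766 (1963).
2. L. Mandel, Opt. Lett. **4**, 205 (1979).
3. Arvind, N. Mukunda and R. Simon, arXiv:quant-ph/9512020; J. Phys. A **31**, 565 (1998).
4. J. S. Ivan, S. Chaturvedi, E. Ercolessi, G. Marmo, G. Morandi, N. Mukunda and R. Simon, arXiv:1009.6104.
5. E. Shchukin, Th. Richter and W. Vogel, Phys. Rev. A **71**, 011802(R) (2005); S. Krishnaswamy, M. Jung, L. Ares, M. Gärttner and J. Sperling, arXiv:2603.06237.
6. P. Marek, M. S. Kim and J. Lee, arXiv:0705.3217; E. Agudelo, J. Sperling and W. Vogel, arXiv:1211.1585; S. Köhnke *et al.*, arXiv:2010.03490.
7. E. Agudelo, J. Sperling, L. S. Costanzo, M. Bellini, A. Zavatta and W. Vogel, arXiv:1702.04257.
8. V. S. Kovtoniuk, A. B. Klimov and A. A. Semenov, arXiv:2408.04740; S. Chakrabarty, arXiv:2609.07875.
9. B. Yadin, F. C. Binder, J. Thompson, V. Narasimhachar, M. Gu and M. S. Kim, Phys. Rev. X **8**, 041038 (2018).
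10. D. W. Berry and A. I. Lvovsky, arXiv:1010.6302.
11. J. Lee, K. Baek, J. Park, J. Kim and H. Nha, arXiv:2104.12307.
12. M. S. Kim, W. Son, V. Bužek and P. L. Knight, Phys. Rev. A **65**, 032323 (2002); J. K. Asbóth, J. Calsamiglia and H. Ritsch, Phys. Rev. Lett. **94**, 173602 (2005).
13. A. Lubin, Indiana Univ. Math. J. **26**, 839 (1977); W. Arveson, Acta Math. **181**, 159 (1998); S. Chavan and D. Yakubovich, arXiv:1401.0487.
14. *NIST Digital Library of Mathematical Functions*, Chapters 13 and 18.
15. D. N. Klyshko, Phys. Lett. A **213**, 7 (1996); R. Simon, M. Selvadoray, Arvind and N. Mukunda, arXiv:quant-ph/9709030.
16. M. Andersson, M. Passare and R. Sigurdsson, *Complex Convexity and Analytic Functionals* (Birkhäuser, Basel, 2004).
17. F. Damanet, J. Kübler, J. Martin and D. Braun, arXiv:1712.01003.
18. C. T. Lee, Phys. Rev. A **41**, 1569 (1990).
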